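# A Short Proof for Fully Dynamic Submodular Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

Lattanzi, Mitrović, Norouzi-Fard, Tarnawski and Zadimoghaddam showed that a $(1/2-\varepsilon)$-approximate maximizer of a monotone submodular function under a cardinality constraint $k$ can be maintained under insertions and deletions with poly-logarithmic amortized update time. We give a short, self-contained proof of this theorem. Our algorithm is one sampling loop, rerun on the levels of a binary counter, and its analysis uses no tail bound other than Markov's inequality. The approximation guarantee holds after every update, for every outcome of the random choices. On a stream of length $n$, the expected amortized number of oracle queries is $O(\varepsilon^{-2}\log^2 k\log^2 n)$, which also improves the original bound.

## 1 Introduction

Choosing $k$ items that maximize a monotone submodular function is a basic task in data summarization and coverage. When items are continually inserted and deleted, one would like to keep a good solution without recomputing it each time.

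Lattanzi et al. [LMN+20, Theorem 5.3 of the corrected version] proved that this is possible. For accuracy parameters $\epsilon,\epsilon_1,\epsilon_p$, their algorithm has

$$
\text{approximation ratio }\ \frac{1-2\epsilon_p-\epsilon(1+\epsilon_1)}{2}
\quad\text{and expected amortized query cost }\ O\!\left(\frac{\log^4k\,\log^2n}{\epsilon_1^3\,\epsilon_p^3\,\epsilon}\right). \tag{1}
$$

Only the cost is random: the ratio always holds. Their algorithm sorts elements into buckets of similar marginal gain, and it tests each bucket with a mean estimator analyzed by Chernoff bounds. The cost analysis solves a recurrence for the construction of a bucket, couples that construction to a ballot process, and solves a second recurrence for the interaction between levels.

**Our contribution.** We prove the theorem without any of these components, and with a smaller query bound (Theorem 5.3). The proof consists of:

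- one lemma about a sampling loop (Lemma A.1);
- one inequality that pays for all rebuilding (inequality (5));
- the standard threshold argument for the ratio $1/2$.

No external result on submodular maximization is used.

**Related work.** Banihashem et al. [BBG+23] found gaps in the first version of [LMN+20] and gave another algorithm, the simplest earlier one with poly-logarithmic update time that we know. It retains the buckets and the mean estimator. It also needs a binary search for sample sizes, a bound on a random number of levels, an invariant showing that samples stay uniform, and a relaxation of the objective. Its approximation analysis is in expectation. That framework was recently extended to matroids, with ratio close to $1/4$ [BGH+26]. The algorithms of [Mon20, BBG+24] have update cost polynomial in $k$. Chen and Peng [CP22] showed that a constant ratio above $1/2$ requires polynomially many queries per update.

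Much of our design is borrowed. The threshold rule and the parallel guesses of the optimum come from [BMKK14]. Geometrically shrinking levels, rebuilt when they lose an $\varepsilon$-fraction of their solution, come from [LMN+20], and the binary-counter schedule goes back to [BS80]. Recording an element's gain as a fixed weight follows [CK15]. Sampling only while many candidates remain is standard for deletion-robust summaries [KZK18], and testing candidates on a random sample appears in [FMZ19].

Closest to our sampling rule is that of Zhang, Tatti and Gionis [ZTG22], who pick an element with probability inversely proportional to its gain. Dütting et al. [DFL+26] already combine that rule with periodically rebuilt levels. Their goal is few changes to the solution rather than few queries: their robust swapping routine re-examines all candidates after each selection, and their ratio holds in expectation. We make two changes to the rule, explained in Section 3. One gives poly-logarithmic cost, and the other gives a ratio that always holds.

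## 2 Preliminaries

Let $f:2^V\to\mathbb R_{\ge0}$ be monotone and submodular, with $f(\emptyset)=0$. Write $f(e\mid X)=f(X\cup\{e\})-f(X)$. Then $f(e\mid X)\ge f(e\mid Y)\ge0$ whenever $X\subseteq Y$, and consequently

$$
f(O)\le f(X)+\sum_{e\in O}f(e\mid X)\qquad\text{for all }O,X\subseteq V. \tag{2}
$$

We access $f$ through a value oracle and measure cost in queries. For a function $w$ on elements, $w(S)=\sum_{e\in S}w(e)$. Inside $O(\cdot)$, $\log x$ stands for $\log_2(2x)$.

**Dynamic streams.** The input is a sequence of $n$ insertions and deletions, starting from the empty set. As in [LMN+20], it is fixed before the algorithm makes its random choices. The algorithm need not know $n$. Let $V_t$ be the set of elements present after update $t$, and let $\mathrm{OPT}_t=\max\{f(O):O\subseteq V_t,\ |O|\le k\}$.

We treat a reinserted element as a new copy, so deleted elements never return. Giving a set of copies the value of its originals preserves monotonicity and submodularity.

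## 3 Overview of the approach

Threshold greedy selects up to $k$ elements, each with marginal gain at least $\tau\approx\mathrm{OPT}/(2k)$. It may examine the candidates in any order. We divide its run into levels: level $\ell$ works until about $C2^\ell$ candidates remain, and hands them to level $\ell-1$. We rebuild level $\ell$ every $2^\ell$ updates. In between, at most a $1/C$ fraction of the candidates from which it made any choice is deleted.

These few deletions might still carry most of the level's value. Picking candidates with probability inversely proportional to their gain addresses this, since every candidate then contributes the same expected value. Two obstacles remain.

**Computing all gains is too slow.** We look only at a sample of $O(\log n)$ candidates. If one of them falls below the threshold, we discard it. Otherwise we apply inverse sampling within the sample. In both cases one candidate disappears, so the query count is immediate. The two cases also have a single analysis, in which a candidate below the threshold has infinite inverse gain.

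**The ratio must always hold.** We rebuild a level early if it loses more than an $\varepsilon$-fraction of its weight. To show that this is rare, we need to bound the expected *fraction* lost. We therefore replace a gain $g$ by its *share* $g/(W+g)$, where $W$ is the weight that the level has collected so far. An element's share bounds its fraction of the final weight, and the shares sum to $O(\log k)$. So we sample in proportion to the inverse share, $1+W/g$.

## 4 The algorithm

Fix $\varepsilon\in(0,1]$ and set

$$
L=5+4\ln(2k^2),\qquad C=\lceil 4L/\varepsilon\rceil .
$$

We describe one *instance*, with a threshold $\tau>0$. Appendix C runs several instances in parallel. The instance receives only the updates of elements $e$ with

$$
\tau\le f(\{e\})\le 2k\tau .
$$

Let $U$ be the set of such elements that are currently present.

Call $e$ *useless for* a set $P$ if $|P|\ge k$ or $f(e\mid P)<\tau$. Every element of $P$ is useless for $P$. An element that is useless for $P$ is useless for every superset of $P$.

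The following procedure extends a partial solution $P$ until at most $m$ candidates remain. It works on its own copy of the candidate set $A\subseteq U$.

**Algorithm 1: Shrink$(P,A,m)$**

```
1  S ← ∅;  c ← 2 + ⌈log₂(|A| + 1)⌉
2  while |A| > m:
3      draw e_1, …, e_c from A, uniformly and independently
4      if some e_i is useless for P ∪ S:
5          remove the first such e_i from A
6      else:
7          pick an index i with probability proportional to 1 + w(S) / f(e_i | P ∪ S)
8          w(e_i) ← f(e_i | P ∪ S);  move e_i from A to S
9  return (S, A)
```

Each level $\ell=0,1,2,\dots$ has a selected set $S_\ell$ and a candidate set $A_\ell$, both initially empty. Put $X_\ell=\bigcup_{i\ge\ell}S_i$. A deleted element stays on record in $S_\ell$, with its weight, until the level is rebuilt.

The instance numbers its own updates $s=1,2,\dots$. At update $s$, level $\ell$ is

- *due* if $2^\ell$ divides $s$;
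- *damaged* if $w(S_\ell\setminus U)>\varepsilon\,w(S_\ell)$.

**Algorithm 2: Update$(e)$**

```
1  insert e into (or delete e from) U and every A_ℓ
2  j ← the largest level that is due or damaged
3  for ℓ = j, j−1, …, 0:                                  // rebuild level ℓ
4      (S_ℓ, A_ℓ) ← Shrink(X_{ℓ+1} ∩ U, A_{ℓ+1}, C(2^ℓ − 1))
5  the solution is X_0 ∩ U
```

Level $0$ is always due. By induction, a level with $2^\ell>s$ has never been rebuilt. It has $S_\ell=\emptyset$ and $A_\ell=U$, is not damaged, and need not be stored. Hence $j$ is well defined and $2^j\le s$.

## 5 Analysis of the algorithm

The first two theorems concern a single instance. They are proved in Appendices B and A, respectively.

**Theorem 5.1.** *The solution of an instance always has at most $k$ elements. At any time $t$ with $\mathrm{OPT}_t\le2k\tau\le(1+\varepsilon)\mathrm{OPT}_t$, its value is at least $(1/2-\varepsilon)\mathrm{OPT}_t$.*

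**Theorem 5.2.** *An instance that receives $N\le n$ updates makes $O(N\varepsilon^{-1}\log k\log^2n)$ queries in expectation.*

Appendix C combines them into the main result.

**Theorem 5.3.** *For every $\varepsilon\in(0,1]$, there is a randomized algorithm that, after every update $t$ and for every outcome of its random choices, holds a set $\mathrm{Sol}_t\subseteq V_t$ with*

$$
|\mathrm{Sol}_t|\le k\qquad\text{and}\qquad f(\mathrm{Sol}_t)\ge(1/2-\varepsilon)\,\mathrm{OPT}_t .
$$

*Its expected amortized number of queries per update is $O(\varepsilon^{-2}\log^2k\log^2n)$.*

Taking $\varepsilon=\epsilon_p$ gives both guarantees in (1), for all $\epsilon,\epsilon_1,\epsilon_p\in(0,1]$.

## 6 Conclusion and future work

Sampling by inverse share within a small random sample does the work of both the buckets and the mean estimator in earlier proofs. Our bound depends on $n$ through the sample size and the number of levels. It would be interesting to remove both factors and obtain $\mathrm{poly}(\log k,1/\varepsilon)$ queries per update.

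## A Query complexity of the algorithm

### A.1 Robustness of one level

**Lemma A.1.** *Fix the input of* Shrink$(P,A,m)$ *and a set $D$. With the convention $0/0=0$, the returned set $S$ satisfies*

$$
\mathbb E\left[\frac{w(S\cap D)}{w(S)}\right]\le L\rho,\qquad\text{where }\rho=\frac{|D|}{m+1}.
$$

*Proof.* Let $x_1,\dots,x_r$ be the selected elements in order, and let $W_i=w(x_1)+\dots+w(x_i)$. Define the *share* of $x_i$ as $h(x_i)=w(x_i)/W_i$. The first share is $1$, and each later share is $1-W_{i-1}/W_i\le\ln(W_i/W_{i-1})$. There are at most $k$ selected elements, each of weight in $[\tau,2k\tau]$, so $W_r/W_1\le2k^2$. Therefore

$$
\frac{w(S\cap D)}{w(S)}\le h(S\cap D)\qquad\text{and}\qquad h(S)\le1+\ln(2k^2). \tag{3}
$$

Both bounds also hold if $S=\emptyset$.

Now condition on the state at the start of one iteration. Let $\Delta$ and $\Delta_D$ be the increases of $h(S)$ and $h(S\cap D)$ in this iteration. We claim that

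$$
\mathbb E[\Delta_D]\le\rho\,\bigl(4\,\mathbb E[\Delta]+2^{2-c}\bigr). \tag{4}
$$

Put $z_i=\infty$ if $e_i$ is useless for $P\cup S$, and $z_i=1+w(S)/f(e_i\mid P\cup S)$ otherwise. The $z_i$ are independent, identically distributed and at least $1$. Let

$$
Z=z_1+\dots+z_c,\qquad Z'=z_2+\dots+z_c .
$$

If $Z<\infty$, index $i$ is picked with probability $z_i/Z$, and then $e_i$ has share $1/z_i$. So, given the sample, *every index contributes exactly $1/Z$ to the expected share*. This is also true if $Z=\infty$, when nothing is selected and $1/Z=0$. Since $\Pr[e_1\in D]\le\rho$ and $e_1$ is independent of $Z'$, symmetry gives

$$
\mathbb E[\Delta]=\mathbb E\Bigl[\frac cZ\Bigr],\qquad
\mathbb E[\Delta_D]=\mathbb E\Bigl[\frac cZ\,\mathbf 1_{e_1\in D}\Bigr]\le\rho\,\mathbb E\Bigl[\frac c{Z'}\Bigr].
$$

To compare $Z'$ with $Z$, let $\mu\in[1,\infty]$ be a median of $z_1$, so that $\Pr[z_1<\mu]\le\frac12\le\Pr[z_1\le\mu]$.

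- Fix $z_2,\dots,z_c$ with $Z'\ge\mu$. With probability at least $1/2$ we have $z_1\le\mu$, and then $Z\le2Z'$. Hence $\mathbb E[(c/Z')\mathbf 1_{Z'\ge\mu}]\le4\,\mathbb E[c/Z]$.
- The event $Z'<\mu$ forces $z_2,\dots,z_c<\mu$, so it has probability at most $2^{1-c}$. Also $c/Z'\le c/(c-1)\le2$. Hence $\mathbb E[(c/Z')\mathbf 1_{Z'<\mu}]\le2^{2-c}$.

Adding the two bounds proves (4).

Each iteration removes exactly one candidate, so the number of iterations is fixed by the input and is at most $2^{c-2}$. Take expectations in (4), sum over the iterations, and apply (3):

$$
\mathbb E\left[\frac{w(S\cap D)}{w(S)}\right]\le\mathbb E[h(S\cap D)]\le\rho\,\bigl(4\,\mathbb E[h(S)]+1\bigr)\le L\rho. \qquad\square
$$

### A.2 Total cost of rebuilding

*Proof of Theorem 5.2.* When level $\ell$ is rebuilt, fewer than $2^{\ell+1}$ updates have passed since the last rebuild of level $\ell+1$, or since the start. Thus $|A_{\ell+1}|\le(C+1)2^{\ell+1}$. Each iteration of Shrink removes one candidate and makes at most $c+1=O(\log n)$ queries. So the rebuild makes $O(2^\ell C\log n)$ queries.

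Give each rebuild of level $\ell$ the *price* $2^\ell$, and let $B$ be the total price of all rebuilds. Since $C=O(\varepsilon^{-1}\log k)$, it suffices to show that $\mathbb E[B]=O(N\log N)$.

Consider a rebuild of level $\ell$ at update $s$. Let $D$ be the set of elements deleted in the instance's next $2^\ell-1$ updates (or in all remaining updates, if there are fewer). Call the rebuild *unlucky* if its output satisfies $w(S_\ell\cap D)>\varepsilon\,w(S_\ell)$.

The set $D$ depends only on $s$, $\ell$ and the stream. Whether this rebuild occurs, and with what input, is settled before it draws its samples. So Lemma A.1 applies conditionally on the past, with $\rho\le1/C$. By Markov's inequality, the rebuild is unlucky with conditional probability at most $L/(C\varepsilon)\le1/4$. Summing over all pairs $(s,\ell)$, the total price $B'$ of unlucky rebuilds satisfies $\mathbb E[B']\le\mathbb E[B]/4$.

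An update that chooses level $j$ in line 2 has total price less than $2\cdot2^j$. There are two cases.

- **Level $j$ is due.** For each $j\le\log_2N$, this happens at most $N/2^j$ times. Such updates have total price at most $2N(1+\log_2N)$.
- **Level $j$ is damaged and not due.** Its latest rebuild was at most $2^j-1$ updates ago, so that rebuild was unlucky. Charge the update to it. No rebuild is charged twice, because its output is now replaced. Such updates have total price at most $2B'$.

Hence

$$
\mathbb E[B]\le2N(1+\log_2N)+\tfrac12\,\mathbb E[B]. \tag{5}
$$

The expectation is finite, since $B\le2N^2$ always. Therefore $\mathbb E[B]\le4N(1+\log_2N)$. $\square$

## B Approximation analysis of the algorithm

*Proof of Theorem 5.1.* We first check that, between updates, every element of $U\setminus A_\ell$ is useless for $X_\ell$. This holds initially, and line 1 of Update preserves it. Suppose that it holds for level $\ell+1$ and that level $\ell$ has just been rebuilt. An element of $U\setminus A_\ell$ either lies outside $A_{\ell+1}$, or was discarded or selected by Shrink. In each case it is useless for a subset of $X_\ell$, and so for $X_\ell$.

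Write $X=X_0$. Every update ends with $A_0=\emptyset$, so all elements of $U$ are useless for $X$.

Order $X$ by time of selection, and let $X_{<e}$ be the set of predecessors of $e$. Let $P_e$ be the set $P\cup S$ just before $e$ was selected, so that $|P_e|<k$ and $w(e)=f(e\mid P_e)\ge\tau$. Whenever a level is rebuilt, so are all lower levels. Thus $P_e$ consists of those predecessors of $e$ that were present when $e$ was selected, and the sets $S_\ell$ are disjoint. Since deleted elements never return,

$$
X_{<e}\cap U\subseteq P_e\subseteq X_{<e}.
$$

Applied to the last element of $X\cap U$, this gives $|X\cap U|\le k$. By submodularity it also gives $f(e\mid X_{<e})\le w(e)\le f(e\mid X_{<e}\cap U)$. Sum the first inequality over $X$ and the second over $X\cap U$:

$$
f(X)\le w(X),\qquad w(X\cap U)\le f(X\cap U).
$$

Now assume $\mathrm{OPT}_t\le2k\tau\le(1+\varepsilon)\mathrm{OPT}_t$. There are two cases.

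- **$|X|\ge k$.** Then $w(X)\ge k\tau\ge\mathrm{OPT}_t/2$.
- **$|X|<k$.** Then $f(e\mid X)<\tau$ for every $e\in U$. The same holds for $e\in V_t\setminus U$: since $f(\{e\})\le\mathrm{OPT}_t\le2k\tau$, such an element was excluded because $f(\{e\})<\tau$. By (2), $w(X)\ge f(X)\ge\mathrm{OPT}_t-k\tau\ge(1-\varepsilon)\mathrm{OPT}_t/2$.

Finally, no level is damaged after an update. Levels above $j$ are undamaged by the choice of $j$, and the rebuilt levels have $S_\ell\subseteq U$. Therefore

$$
f(X\cap U)\ge w(X\cap U)\ge(1-\varepsilon)\,w(X)\ge\frac{(1-\varepsilon)^2}{2}\,\mathrm{OPT}_t\ge\Bigl(\frac12-\varepsilon\Bigr)\mathrm{OPT}_t. \qquad\square
$$

## C Combining the instances

*Proof of Theorem 5.3.* Run an instance for each $\tau=(1+\varepsilon)^i$, $i\in\mathbb Z$, creating it when it first receives an update. On an update of $e$, query $f(\{e\})$ and pass the update to the instances with $f(\{e\})/(2k)\le\tau\le f(\{e\})$. Query and store the values of their new solutions. Let $\mathrm{Sol}_t$ be the best solution among all instances, or $\emptyset$ if none exists yet.

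If $\mathrm{OPT}_t=0$, the ratio is trivial. Otherwise some $\tau$ satisfies $\mathrm{OPT}_t\le2k\tau\le(1+\varepsilon)\mathrm{OPT}_t$, and Theorem 5.1 gives the ratio.

Each update reaches at most $1+\log_{1+\varepsilon}(2k)=O(\varepsilon^{-1}\log k)$ instances. The updates that an instance receives depend only on $f$ and the stream, so Theorem 5.2 applies to each instance. Summing over them gives $O(n\,\varepsilon^{-2}\log^2k\log^2n)$ queries in expectation. $\square$

The work outside the oracle is within a poly-logarithmic factor of this bound. Store the sets in balanced search trees with subtree sizes, and keep the sums $w(S_\ell)$ and $w(S_\ell\setminus U)$. Represent each solution by its parts $S_\ell\cap U$, and keep the instances in a heap ordered by solution value.
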